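# The inverse problem for weighted Paley–Wiener spaces: doubling measures, Muckenhoupt bounds and Lipschitz stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessonov and Romanov recovered a canonical system from a spectral measure that is sampling for a Paley–Wiener space. We extend the recovery theorem to weighted Paley–Wiener spaces, and thereby to all doubling spectral measures, including singular ones. We prove that a Hamiltonian is a matrix $A_2$ weight uniformly in the energy if and only if its Weyl function is a strict hyperbolic contraction. In the unweighted case we obtain an $A_2$ bound of optimal order, Lipschitz stability of the recovery, and a criterion for the transformation operator to be bounded and invertible.

## 1. Introduction

### 1.1. Notation

A *Hamiltonian* is a real $2\times2$ matrix function $H=(h_{jk})\ge0$, nonzero a.e. It is either integrable on $[0,\ell]$, or locally integrable but not integrable on $[0,\infty)$. Let $M=(\Theta,\Phi)$ solve
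$$JM'=zHM,\qquad M(0,z)=\mathrm{Id},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
The components of $\Theta$ and $\Phi$ are denoted by $\Theta^\pm$ and $\Phi^\pm$. The de Branges space $\mathcal B_t$ has the reproducing kernel
$$K_t(z,\zeta)=\frac1\pi\int_0^t\Theta(u,z)^TH(u)\Theta(u,\bar\zeta)\,du .$$

An open interval is *indivisible* if $H=h(t)ee^T$ on it for a fixed vector $e$. Points lying in no such interval are *regular*. We call $H$ *compatible* at an endpoint if $He_1$ does not vanish a.e. near that endpoint.

On the half-line we exclude the trivial case in which $(0,\infty)$ is indivisible. The Weyl function $m:\mathbb C_+\to\mathbb C_+$ is defined by $\Phi-m\Theta\in L^2(H)$, and the spectral measure $\mu$ by
$$m(z)=bz+c+\frac1\pi\int\Big(\frac1{u-z}-\frac u{1+u^2}\Big)d\mu(u).\tag{1}$$

For real $x$ put
$$H_x=M(\cdot,x)^THM(\cdot,x),\quad \Omega_x(I)=\int_IH_x,\quad \nu(I)=\int_I\sqrt{\det H},\quad\tau(t)=\nu([0,t]).$$
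For an interval $\Delta$, let $[H]_\Delta$ be the least $D\in[1,\infty]$ such that
$$\det\Omega_x(I)\le D\,\nu(I)^2\quad\text{for all }x\in\mathbb R\text{ and all compact intervals }I\subset\Delta .$$
This number does not depend on the parametrization. If $\det H=1$, then $H_x^{-1}=JH_xJ^T$, so $[H]_\Delta$ is the supremum over $x$ of the matrix $A_2$ characteristics of $H_x$ (compare [BD]).

### 1.2. Previous results

Suppose that
$$c_1\|f\|_{L^2(\mathbb R)}^2\le\|f\|^2_{L^2(\mu)}\le c_2\|f\|_{L^2(\mathbb R)}^2,\qquad f\in PW_a.\tag{2}$$

- Bessonov and Romanov [BR] recovered $H$ from $\mu$ by inverting truncated Toeplitz operators. They assumed also that $\mu(\{0\})>0$ and that $PW_a$ is dense in $L^2(\mu)$. They showed that these measures correspond to bounded invertible transformation operators, and asked for a description of the Hamiltonians.
- For *even* $\mu$, Bessonov [B1] proved that $H=\operatorname{diag}(h,1/h)$ with $[h]_{A_2}\le2^{28}(c_1^{-1}+c_2^2c_1^{-1})^{14}$. In [B2] he treated densities bounded above and below. Bessonov and Denisov [BD] characterized the Szegő class by a summable $A_2$-type condition.
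- For measures sampling for every $PW_a$, Makarov and Poltoratski [MP1] proved that $\det H>0$ a.e. and gave recovery formulas equivalent to (4) below. Homogeneous and quasi-homogeneous measures, and weakly convergent periodic approximations, are treated in [MP2, PZ, MPZ]. The 2026 survey [MPZ] still lists the characterization of Paley–Wiener Hamiltonians as a difficult problem.
- Norm stability of the inverse problem is known for Dirac operators with $L^2$ potentials [Hr, BG]. I know of no such estimate under (2) alone.

### 1.3. New results

Call a weight $w>0$ *admissible* if, for some $C_0$ and $N$,
$$w(x)\le C_0(1+|x-y|)^Nw(y),\qquad\int w=\infty,\qquad\int\frac{w(x)\,dx}{1+x^2}<\infty.\tag{3}$$
Examples are $(1+|x|)^\alpha$ with $-1\le\alpha<1$. Let $PW_s(w)$ be the space of entire functions of exponential type at most $s$ that lie in $L^2(w)$. A measure $\mu$ is *sampling* for $PW_a(w)$ if the norms of $L^2(\mu)$ and $L^2(w)$ are equivalent on it.

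For such $\mu$ and $s\le a$, define $T_{\mu,s}$ on $PW_s(w)$ by $(T_{\mu,s}f,g)_{L^2(w)}=\int f\bar g\,d\mu$. Put $k_s=T_{\mu,s}^{-1}k^w_s$, where $k_s^w$ is the reproducing kernel of $PW_s(w)$ at $0$. As in [BR], $k_s$ is the reproducing kernel at $0$ for the $L^2(\mu)$ norm.

**Theorem 1 (recovery).** *Let $w$ be admissible and let $\mu$ be sampling for $PW_a(w)$.*

*(a) The space $PW_a(w)$ with the $L^2(\mu)$ norm is the space $\mathcal B_\ell$ of a Hamiltonian compatible at $0$. Every such Hamiltonian has $\det H>0$ a.e. Reparametrize it so that $\det H=1$ on $[0,a]$. Then $\mathcal B_s=PW_s(w)$ for $0<s\le a$, and $[H]_{[\varepsilon,a]}<\infty$ for every $\varepsilon>0$.*

*(b) Fix $\varphi\in PW_a(w)$, real on $\mathbb R$, with $\varphi(0)=1$. Then*
$$h_{11}=\pi\frac{d}{ds}k_s(0),\qquad h_{12}=\gamma h_{11}+\frac d{ds}\int\frac{k_s(0)\varphi(x)-k_s(x)}x\,d\mu(x),\qquad h_{22}=\frac{1+h_{12}^2}{h_{11}}\tag{4}$$
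*for a constant $\gamma\in\mathbb R$, and every value of $\gamma$ occurs. The differentiated functions are absolutely continuous.*

*(c) If $w=1$ and (2) holds, then*
$$[H]_{[0,a]}\le\kappa:=c_2/c_1 .$$
*For every $\kappa\geq 1$ there is an example with $[H]_{[0,a]}\ge(1+\kappa)^2/(4\kappa)$. So the bound is optimal up to a factor of $4$.*

A nonzero measure is *doubling* if $\mu([x-2r,x+2r])\le C_0\,\mu([x-r,x+r])$ for all $x$ and $r>0$.

**Theorem 2 (doubling measures).** *Let $H$ be a Hamiltonian on $[0,\infty)$.*

*(i) Suppose $H$ is compatible at $0$ and $\mu$ is doubling. Then $\det H>0$ a.e. and $\tau(\infty)=\infty$. After normalization to $\det H=1$, the Hamiltonian is given by (4) with $w(x)=\mu([x-1,x+1])$, and $\sup_{a>0}[H]_{[a/2,a]}<\infty$.*

*(ii) The following are equivalent:*

- *(A) $[H]_{[0,\infty)}<\infty$;*
- *(B) $\displaystyle\sup_{z\in\mathbb C_+}\frac{|m'(z)|\operatorname{Im}z}{\operatorname{Im}m(z)}<1$;*
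- *(C) there is $C$ such that $y\operatorname{Im}m(x+iy)\le C\mu([x-y,x+y])$ for all $x\in\mathbb R$, $y>0$.*

Nicolau [N] described contractive self-maps of the disc by their Clark measures. The new point in (ii) is the equivalence with (A).

A doubling measure with $C_0<4$ satisfies (C), with $b=0$ in (1), and such measures can be singular [BA]. Hence there are Hamiltonians satisfying (A) with purely singular continuous spectrum, and (4) recovers them.

For $\mu$ satisfying (2), let $H_\mu$ be given by (4) with $w=1$, $\varphi=\sin(ax)/(ax)$ and $\gamma=0$.

**Theorem 3 (stability).** *There are $p>1$ and $C$, depending only on $c_1$ and $c_2$, such that any two measures $\mu_0,\mu_1$ satisfying (2) obey*
$$\Big(\frac1a\int_0^a\|H_{\mu_1}-H_{\mu_0}\|^p\Big)^{1/p}\le C\,\|T_{\mu_1,a}-T_{\mu_0,a}\| .$$

Finally, put $\mathcal E_t(x)=\pi K_t(x,x)$. This is the energy on $[0,t]$ of the solution that starts at $e_1$. On $[0,\ell]$ put $\mathcal E^*(x)=\int_0^\ell Y^THY$, where $JY'=xHY$ and $Y(\ell)=e_1$.

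**Theorem 4 (Paley–Wiener Hamiltonians).**

*(i) Let $H$ be a Hamiltonian on $[0,\ell]$ and let $a>0$. The transformation operator $(\cos tz,-\sin tz)^T\mapsto\Theta(\cdot,z)$ extends to an isomorphism of $L^2([0,a],\mathbb C^2)$ onto $L^2(H)$ if and only if $H$ is compatible at both ends, $\tau(\ell)=a$, and*
$$\mathcal E_\ell\asymp1\ \text{ on }\mathbb R,\qquad\mathcal E^*\in A_2(\mathbb R).$$

*(ii) Let $\det H=1$ on $[0,\infty)$. Then $\mathcal B_t=PW_t$ with equivalent norms for all $t>0$ if and only if $\mathcal E_t\asymp1$ on $\mathbb R$ for an unbounded set of $t$. The constants may depend on $t$.*

Theorem 4 is a test on solutions at real energies, and part (i) rests on Pavlov's theorem. It is not a closed-form condition on the entries of $H$. The $A_2$ condition cannot be dropped: for $H=\mathrm{Id}$ on $[0,a]$ and $H=\operatorname{diag}(1,0)$ on $[a,a+1]$, we have $\mathcal E_\ell=a+\cos^2ax$ and $\mathcal E^*=1+a(1+x^2)$.

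The main tool is Lemma 1 below. It shows that $\det\Omega_x(I)$ is the squared Hilbert–Schmidt norm of an operator whose definition does not involve the inner product of the de Branges space.

## 2. Standard facts

Put $R_\zeta f=(f-f(\zeta))/(z-\zeta)$. A nonzero de Branges space is *regular* if it is invariant under all $R_\zeta$. We use de Branges' axiomatic description of his spaces and the following facts; see [dB, Re, Ro] and [BR, §2]. Whenever the spaces $\mathcal B_t$ are used, $H$ is compatible at $0$, and $\mathcal B_0=\{0\}$.

**(F1)** For regular $t>0$, the map $W_tX=\pi^{-1/2}\int_0^t\Theta(u,z)^THX\,du$ is unitary from the subspace of $L^2(H,[0,t])$ of functions constant on indivisible intervals onto $\mathcal B_t$. This is the regular de Branges space $\mathcal B(E_t)$ with $E_t=\Theta^+(t,\cdot)+i\Theta^-(t,\cdot)$. For regular $s<t$, the inclusion $\mathcal B_s\subset\mathcal B_t$ is isometric.

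**(F2)** The functions $E_t$ and $\Theta^-(t,\cdot)$ are of Cartwright class and of type $\tau(t)$, which is also the maximal type in $\mathcal B_t$. Moreover $\int(1+x^2)^{-1}|E_t|^{-2}dx<\infty$. Consequently $\mathcal B_t$ contains every entire function of type at most $\tau(t)$ that is $O(1/|x|)$ on $\mathbb R$.

**(F3)** Every regular de Branges space $\mathcal B(E)$ equals $\mathcal B_\ell$ for a Hamiltonian on a finite interval, compatible at $0$. If $E(0)=1$, one can arrange that $E=E_\ell$. The regular de Branges subspaces of $\mathcal B_\ell$ are exactly the $\mathcal B_t$ with $t>0$ regular.

**(F4)** Two regular de Branges spaces contained isometrically in the same $L^2(\mu)$ are ordered by inclusion.

**(F5)** Every analytic map $\mathbb C_+\to\mathbb C_+$ is the Weyl function of a Hamiltonian on the half-line. The solution $\Psi=\Phi-m\Theta$ satisfies
$$\int\Psi^*H\Psi=\frac{\operatorname{Im}m(z)}{\operatorname{Im}z},\qquad\int\Psi^TH\Psi=m'(z).\tag{5}$$
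We have $b=0$ in (1) exactly when $H$ is compatible at $0$. In that case the $\mathcal B_t$, $t$ regular, lie isometrically in $L^2(\mu)$, and their union is dense.

**(F6)** Let $H$ on $[0,\ell]$ be compatible at both ends, and put $m=\Phi^-(\ell,\cdot)/\Theta^-(\ell,\cdot)$. The zeros of $\Theta^-(\ell,\cdot)$ are real and simple; call their set $\Lambda$. Then (5) holds, and (1) holds with $b=0$ and $\mu=\sum_{\lambda\in\Lambda}\delta_\lambda/K_\ell(\lambda,\lambda)$. The restriction map $\mathcal B_\ell\to L^2(\mu)$ is unitary.

The matrix $M(\cdot,x)^{-1}M(\cdot,x+z)$ is the fundamental matrix of $H_x$. So passing from $H$ to $H_x$ translates the spaces $\mathcal B_t$ and the Weyl function by $x$. It preserves indivisible intervals.

## 3. A comparison principle

The Volterra operator in the next proof is classical; see [RW] for its use in the spectral theory of canonical systems.

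**Lemma 1.** *Let $s<t$ be regular, $I=[s,t]$ and $x\in\mathbb R$. Let $R_x^I$ be the operator induced by $R_x$ on the Hilbert space $\mathcal B_t/\mathcal B_s$. Then*
$$\|R_x^I\|_{HS}^2=\det\Omega_x(I)\le4\|R_x^I\|^2 .$$

*Proof.* Replacing $H$ by $H_x$, assume $x=0$, and write $\Omega=\Omega_0(I)$. We have $\Theta(u,z)-e_1=-zJ\int_0^uH\Theta$. Fubini's theorem therefore gives $R_0W_t=W_tV$, where
$$VX(v)=J\int_v^tH(u)X(u)\,du .$$
Let $V_I$ be the compression of $V$ to $L^2(H,I)$. Its adjoint is $V_I^*X(v)=-J\int_s^vHX$. Since $e^TJe=0$, both operators take values in the subspace of functions constant on indivisible intervals (modulo $\ker H$). By (F1), $V_I$ is unitarily equivalent to $R_0^I\oplus0$.

Under the isometry $X\mapsto H^{1/2}X$, the operator $V_I$ has the kernel $1_{v<u}H(v)^{1/2}JH(u)^{1/2}$. The function $\operatorname{tr}(H(v)JH(u)J^T)$ is symmetric in $u$ and $v$. Hence
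$$\|V_I\|_{HS}^2=\iint_{v<u}\operatorname{tr}\big(H(v)JH(u)J^T\big)\,du\,dv=\tfrac12\operatorname{tr}(\Omega J\Omega J^T)=\det\Omega .$$

Next,
$$(V_I-V_I^*)X=J\int_IHX.\tag{6}$$
If $\det\Omega>0$, the constants form a two-dimensional subspace of $L^2(H,I)$. The operator (6) acts on it as $J\Omega$, whose eigenvalues are $\pm i\sqrt{\det\Omega}$. So $\sqrt{\det\Omega}\le2\|V_I\|$. ∎

**Corollary 2.** *Let $H$ and $H^0$ be Hamiltonians, and let $I=[s,t]$ and $I^0=[s^0,t^0]$ have regular endpoints for $H$ and $H^0$ respectively. Suppose that $\mathcal B_s=\mathcal B^0_{s^0}$ and $\mathcal B_t=\mathcal B^0_{t^0}$ as sets, and that $c_1\|f\|_0^2\le\|f\|^2\le c_2\|f\|_0^2$. Then*
$$\det\Omega_x(I)\le(c_2/c_1)\det\Omega^0_x(I^0),\qquad x\in\mathbb R .$$

*Proof.* The quotient norms satisfy the same two inequalities. So the identity map $j$ between the quotients has $\|j\|^2\|j^{-1}\|^2\le c_2/c_1$. It intertwines the two operators induced by $R_x$. Now apply Lemma 1. ∎

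**Lemma 3.** *Let $\Delta$ be a compact interval with $\nu(\Delta)>0$ and $D=[H]_\Delta<\infty$. Then $\det H>0$ a.e. on $\Delta$. For every nondegenerate interval $I\subset\Delta$ and measurable $S\subset I$,*
$$\Omega_0(S)\ge\frac{\nu(S)^2}{D\,\nu(I)^2}\,\Omega_0(I).\tag{7}$$

*Proof.* Suppose first that $\nu(I)>0$. Minkowski's determinant inequality gives $\det\Omega_0(S)\ge\nu(S)^2$. The two eigenvalues of $\Omega_0(I)^{-1/2}\Omega_0(S)\Omega_0(I)^{-1/2}$ lie in $[0,1]$, and their product is at least $\nu(S)^2/(D\nu(I)^2)$. So each is at least this number, which is (7).

Put $Z=\{\det H>0\}$ and $d\sigma=\operatorname{tr}H\,dt$. Taking $S=I\cap Z$ in (7) gives
$$\sigma(I\cap Z)\ge\sigma(I)/D\qquad\text{whenever }\nu(I)>0.\tag{8}$$
Suppose $\nu$ vanishes on a nondegenerate subinterval of $\Delta$, and let $I_0$ be a maximal one. Apply (8) to strictly larger intervals shrinking to $I_0$. This gives $0\ge\sigma(I_0)/D$, which is false. Thus (7) and (8) hold for all $I$. Lebesgue differentiation in (8) gives $1_Z\ge1/D$ a.e. ∎

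## 4. Proof of Theorem 1

### 4.1. A reference system

Let $w$ be admissible and $f\in PW_s(w)$. Take a Schwartz function $\psi$ whose Fourier multiplier equals $1$ near $[-s,s]$. Then $f=f*\psi$. Indeed, for $2n\ge N$ and small $\delta$ this holds for the $L^2$ function $f(z)(\sin\delta z/\delta z)^n$, and we may let $\delta\to0$. By the Cauchy–Schwarz inequality,
$$\mathcal M_kf(x):=\sup_{|u-x|\le1}|f^{(k)}(u)|^2\le C_{k,L,s}\int\frac{|f(u)|^2\,du}{(1+|x-u|)^L}\tag{9}$$
for all $k$ and $L$. In particular $f$ grows at most polynomially on $\mathbb R$. If $f$ has type zero, it is therefore a polynomial, and then $f=0$ because $\int w=\infty$.

**Lemma 4.** *For every $\varepsilon>0$ there are a weight $\tilde w$, a Hamiltonian $H^0$ on $[0,\infty)$ compatible at $0$, and a point $t_0$ such that:*

- *$\sup(\tilde w/w)/\inf(\tilde w/w)\le C(C_0,N,\varepsilon)$;*
- *$H^0=\mathrm{Id}$ on $[t_0,\infty)$;*
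- *$\mathcal B^0_{t_0+s-\varepsilon}=PW_s(\tilde w)$ isometrically for all $s\ge\varepsilon$.*

*Proof.* Let $\rho(u)=(\sin\delta u/\delta u)^{2n}$, where $2n\ge N+2$ and $2n\delta=\varepsilon$. By (3), the function $\rho*(1/w)$ is entire of type at most $\varepsilon$. It is comparable to $1/w$ on $\mathbb R$, with constants depending only on $C_0,N,\varepsilon$. Let $G$ be its multiple with $G(0)=1$, and put $\tilde w=1/G$.

Akhiezer's theorem [Bo, §7.5] says that a Cartwright class function which is nonnegative on $\mathbb R$ equals $|O|^2$ there, with $O$ entire of exponential type and zero-free in $\mathbb C_+$. Apply it to $G$. After multiplying by an exponential and a unimodular constant, we may take $O$ outer in $\mathbb C_+$ with $O(0)=1$.

Put $F_s=e^{-isz}O$ for $s\ge\varepsilon$. The quotient $\overline{F_s(\bar z)}/F_s(z)=e^{2isz}G/O^2$ is unimodular on $\mathbb R$ and has negative mean type. So $F_s$ is a Hermite–Biehler function without real zeros. By Krein's theorem on entire functions of bounded type, $\mathcal B(F_s)=PW_s(\tilde w)$ isometrically. This space is regular by the last condition in (3).

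By (F3), $F_\varepsilon=E^0_{t_0}$ for a Hamiltonian $H^0$ on some $[0,t_0]$. Extend $H^0$ by the identity matrix. Then $\partial_tE_t^0=-izE^0_t$ for $t>t_0$, so $E^0_{t_0+s-\varepsilon}=F_s$. ∎

For $t\ge t_0$, the matrix $M^0(t,x)$ is a rotation times $M^0(t_0,x)$. Hence
$$\det\Omega_x^0(I)=|I|^2\qquad\text{for }I\subset[t_0,\infty).\tag{10}$$

### 4.2. Part (a)

For $0<s\le a$, let $X_s$ be $PW_s(w)$ with the $L^2(\mu)$ norm. By Lemma 4 and the sampling property, $X_s$ is complete and point evaluations are continuous on it. The other de Branges axioms hold for any $L^2(\mu)$ norm. So $X_s$ is a regular de Branges space.

By (F3), $X_a=\mathcal B_\ell$ for some $H$. Fix any such $H$. Then $X_s=\mathcal B_{\xi(s)}$ for regular points $\xi(s)$, with $\xi(a)=\ell$. Since $\sin(sz)/z\in X_s$, (F2) gives $\tau(\xi(s))=s$.

Fix $\varepsilon\in(0,a)$. Corollary 2 and (10) give
$$\det\Omega_x([\xi(s),\xi(s')])\le D_\varepsilon(s'-s)^2,\qquad\varepsilon\le s<s'\le a.\tag{11}$$
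Here $D_\varepsilon$ depends only on $C_0$, $N$, $\varepsilon$ and the ratio of the sampling constants.

Let $I=[t,t']$ with $\tau(t)>\varepsilon$. For small $\eta>0$, the interval $I$ is contained in $[\xi(\tau(t)-\eta),\,\xi(\min\{\tau(t')+\eta,a\})]$. Letting $\eta\to0$ in (11) yields $\det\Omega_x(I)\le D_\varepsilon\nu(I)^2$. Since $\varepsilon$ is arbitrary, Lemma 3 shows that $\det H>0$ a.e. on $\{\tau>0\}$.

The point $t_*=\max\{t:\tau(t)=0\}$ is therefore regular. The functions in $\mathcal B_{t_*}$ have type zero, so they vanish by §4.1. Hence $t_*=0$.

Thus $\tau'>0$ a.e., and $\xi=\tau^{-1}$ is absolutely continuous. In the variable $s=\tau(t)$ we have $\det H=1$, $\mathcal B_s=X_s$ and $[H]_{[\varepsilon,a]}\le D_\varepsilon$.

### 4.3. Part (b)

For $f=W_aX$, define the number $f^\flat$ by
$$\pi^{-1/2}\int_0^aHX=(f(0),f^\flat)^T.$$
By (6) with $I=[0,a]$,
$$(R_0f,g)_\mu-(f,R_0g)_\mu=\pi\big(f(0)\overline{g^\flat}-f^\flat\overline{g(0)}\big).$$
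Take $g=\varphi$ and put $\gamma=\varphi^\flat$, which is real. Then
$$\pi f^\flat-\pi\gamma f(0)=(f,R_0\varphi)_\mu-(R_0f,\varphi)_\mu=\int\frac{f(0)\varphi(x)-f(x)}x\,d\mu(x).\tag{12}$$

Now $k_s=K_s(\cdot,0)=W_a(\pi^{-1/2}1_{[0,s]}e_1)$. Therefore $\pi k_s(0)=\int_0^sh_{11}$ and $\pi k_s^\flat=\int_0^sh_{12}$. Putting $f=k_s$ in (12) proves (4).

The substitution $H\mapsto U^THU$ with $U=\begin{pmatrix}1&r\\0&1\end{pmatrix}$ preserves all kernels $K_s$ and replaces $\gamma$ by $\gamma+r$. So every $\gamma$ occurs.

### 4.4. Part (c)

If $w=1$, use $H^0=\mathrm{Id}$ as the reference system in §4.2. Then (11) holds with $D_\varepsilon=\kappa$ for every $\varepsilon$. So $[H]_{[0,a]}\le\kappa$.

For the example take $a=1$, $r=(\kappa-1)/(\kappa+1)$ and $d\mu=\sum_{n\in\mathbb Z}r^{|n|}e^{inx}dx$. On the Fourier side, $T_{\mu,1}=1+r\Sigma$, where $\Sigma$ interchanges the two halves of $(-1,1)$ by translation. So (2) holds with $c_1=1-r$ and $c_2=1+r$, whose ratio is $\kappa$.

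For $s\le\frac12$ we have $T_{\mu,s}=1$ and $\pi k_s(0)=s$. For $s\ge\frac12$, the function $T_{\mu,s}^{-1}1_{(-s,s)}$ equals $1$ on $(s-1,1-s)$ and $1/(1+r)$ on the rest of $(-s,s)$. Thus
$$\pi k_s(0)=1-s+\frac{2s-1}{1+r}.$$
By (4) and evenness, $H_\mu=\mathrm{Id}$ on $(0,\frac12)$ and $H_\mu=\operatorname{diag}(1/\kappa,\kappa)$ on $(\frac12,1)$. Hence $\det\Omega_0([0,1])=(1+\kappa)^2/(4\kappa)$. ∎

## 5. Proof of Theorem 2

The next lemma is an entire-function version of the polynomial inequalities of Mastroianni and Totik [MT].

**Lemma 5.** *Let $\mu$ be doubling with constant $C_0$, and let $\int(1+x^2)^{-1}d\mu<\infty$. Then $w(x)=\mu([x-1,x+1])$ is admissible, and $\mu$ is sampling for $PW_a(w)$ for every $a$. For $a=1$ the constants depend only on $C_0$.*

*Proof.* Put $N=\log_2C_0$. For $R\ge r$ we have
$$\mu([x-R,x+R])\le C_0(R/r)^N\mu([x-r,x+r]).$$
This gives the first condition in (3). The other two follow from Fubini's theorem, since a doubling measure on $\mathbb R$ is infinite.

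Let $f\in PW_1(w)$. Integrating (9) with $L=N+2$ gives
$$\int\mathcal M_kf\,d\mu\le C_k\int|f|^2w.\tag{13}$$
For $k=0$ this is the upper sampling bound.

Fix $n\ge1$ with $2n\ge N$. Partition $\mathbb R$ into intervals $I$ of length $h\le1$. The constants below do not depend on $h$. By Markov's inequality, a polynomial $P$ of degree less than $n$ satisfies $|P|\ge\frac12\sup_I|P|$ on a subinterval of length $h/(4n^2)$. Doubling then gives $\mu(I)\sup_I|P|^2\le C\int_I|P|^2d\mu$. Applying this to a Taylor polynomial of $f$, we get
$$\mu(I)\sup_I|f|^2\le C\int_I\big(|f|^2+h^{2n}\mathcal M_nf\big)\,d\mu .$$
Also $w\le Ch^{-N}\mu(I)$ on $I$. Summing over $I$ and using (13),
$$\int|f|^2w\le Ch^{1-N}\int|f|^2d\mu+Ch^{2n+1-N}\int|f|^2w .$$
For small $h$ the last term can be absorbed. This proves the lower bound.

General $a$ follows by dilation, because $\mu([x-1/a,x+1/a])\asymp w(x)$. ∎

**Proof of (i).** Let $X_a$ be $PW_a(w)$ with the $L^2(\mu)$ norm. By Lemma 5 and §4.2 it is a regular de Branges space. It is a proper closed subspace of $L^2(\mu)$, because $X_{a+1}$ is strictly larger. By (F4) and (F5), it lies in some $\mathcal B_t$. By (F3) and (F2), $X_a=\mathcal B_{\xi(a)}$ with $\tau(\xi(a))=a$.

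It follows that $\xi(a)\to\infty$ as $a\to\infty$. Theorem 1 applies on each $[0,\xi(a)]$. This gives $\det H>0$ a.e., $\tau(\infty)=\infty$, and (4).

Normalize $\det H=1$. By (11) and Lemma 5, $[H]_{[1/2,1]}$ is bounded in terms of $C_0$ alone. The Hamiltonian $H(a\,\cdot)$ has Weyl function $m(z/a)$, whose measure has the same doubling constant. So the same bound holds for $[H]_{[a/2,a]}$.

**(C) implies (A).** We have $\mu([-y,y])=o(y^2)$ and $y\operatorname{Im}m(iy)\ge by^2$, so (C) forces $b=0$. Also $\mu([x-2y,x+2y])\le5\pi y\operatorname{Im}m(x+iy)$, so $\mu$ is doubling. By (i) we may assume $\det H=1$, and intervals $[s,t]$ with $s\ge t/2$ are already covered.

If $s<t/2$, Lemma 1 gives
$$\det\Omega_x([s,t])\le\det\Omega_x([0,t])\le4\|R_x\|^2_{X_t\to X_t}.$$
So it suffices to show that $\|R_x\|\le Ct$ on $X_t$. By translating and dilating $\mu$ and multiplying it by a constant, we may assume that $x=0$, $t=1$ and $w(0)=1$.

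Let $\|f\|_\mu=1$. By (3), $w(u)\ge C_0^{-1}(1+|u|)^{-N}$. So (9) and Lemma 5 show that $|f|$ and $|f'|$ are bounded by a constant on $[-1,1]$. Therefore
$$\|R_0f\|^2_\mu\le C+2\int_{|u|>1}\Big(|f(u)|^2+\frac C{u^2}\Big)d\mu(u)\le C',$$
where the last step uses (C) at the point $i$.

**(A) implies (B).** Put $D=[H]_{[0,\infty)}$. The half-line is not indivisible, so $\det\Omega_0(I)>0$ for some $I$, and hence $\nu\ne0$. By Lemma 3, $\det H>0$ a.e. and
$$\Omega_0([0,t])\le D\,\tau(t)^2\,\tau(1)^{-2}\,\Omega_0([0,1]),\qquad t\ge1.$$
Since $H$ is not integrable, $\tau(\infty)=\infty$. Normalize $\det H=1$. Passing to $H_x$, it suffices to treat $z=iy$ with constants depending only on $D$.

Multiply $\Psi=\Phi-m\Theta$ by a unimodular constant so that $\int\Psi^TH\Psi\ge0$. Write $\Psi=U+iY$ with $U,Y$ real. By (5), with norms in $L^2(H)$,
$$\frac{y|m'(iy)|}{\operatorname{Im}m(iy)}=1-\frac{2\|Y\|^2}{\|\Psi\|^2}.$$
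So it is enough to prove that
$$\int_I\Psi^*H\Psi\le C(D)\int_IY^THY\tag{14}$$
on every interval $I$ of length $\delta=(76D^{3/2}y)^{-1}$.

The substitution $\Psi\mapsto S^{-1}\Psi$, $H\mapsto S^THS$ with constant $S\in SL_2(\mathbb R)$ preserves the equation, (7), and both sides of (14). We may therefore assume that $\Omega_0(I)=d\cdot\mathrm{Id}$, where $\delta\le d\le\sqrt D\delta$. Then
$$\beta:=y\int_I\operatorname{tr}H=2yd\in\Big[\frac1{38D^{3/2}},\frac1{38D}\Big].$$
Let $L=\max_I|\Psi|=|\Psi(t_1)|$ and $\alpha=\delta^{-1}\int_I|Y|$. The equation gives $|\Psi-\Psi(t_1)|\le\beta L$ on $I$, and $Y'=-yJHU$.

Take $u$ in the first third of $I$ and $v$ in the last third. By (7), $\Omega_0([u,v])\ge\frac d{9D}\mathrm{Id}$. Hence
$$|Y(u)|+|Y(v)|\ge\Big|y\int_u^vHU\Big|\ge\frac\beta{18D}|U(t_1)|-\beta^2L .$$
Averaging over $u$ and $v$ gives $|U(t_1)|\le54D\alpha/\beta+18D\beta L$. Also $|Y(t_1)|\le\alpha+\beta L$. Since $19D\beta\le\frac12$, adding these inequalities yields $L\le C(D)\alpha$.

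Finally, $\|H^{-1}\|\le\operatorname{tr}H$, so the Cauchy–Schwarz inequality gives $\alpha^2\le2d\delta^{-2}\int_IY^THY$. Together with $\int_I\Psi^*H\Psi\le2dL^2$, this proves (14).

**(B) implies (C).** Let $k<1$ be the supremum in (B), and let $z=x+iy$. By (1), for any $L>1$,
$$(1-k)\frac{\operatorname{Im}m}y\le\frac{\operatorname{Im}m}y-\operatorname{Re}m'=\frac2\pi\int\frac{y^2\,d\mu(u)}{|u-z|^4}\le\frac{2\mu([x-Ly,x+Ly])}{\pi y^2}+\frac2{L^2}\,\frac{\operatorname{Im}m}y .$$
Taking $L=2/\sqrt{1-k}$ gives $y\operatorname{Im}m(x+iy)\le C\mu([x-Ly,x+Ly])$. Apply this with $y/L$ in place of $y$, and use $\operatorname{Im}m(x+iy)\le L\operatorname{Im}m(x+iy/L)$. This gives (C). ∎

## 6. Proof of Theorem 3

By dilation assume $a=1$. Write $\langle H\rangle_I$ for the mean of $H$ over $I$. Let $\mathbb E_nH$ be the function obtained by averaging $H$ over the dyadic intervals of length $2^{-n}$.

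We show that $\mathbb E_nH$ converges geometrically to $H$ and depends analytically on the Toeplitz operator. Bernstein's inequality then combines these two facts.

### 6.1. Geometric approximation

Estimate (15) below is a version of the entropy bounds of [BD]. We give a direct proof.

**Lemma 6.** *If $\mu$ satisfies (2) and $H=H_\mu$, then*
$$\|H-\mathbb E_nH\|_{L^1}\le4\sqrt{5\kappa}\,\Big(1-\frac1{4\kappa}\Big)^{n/2}\operatorname{tr}\Omega_0([0,1]).$$

*Proof.* Put $y=2^n$ and $d_I=\sqrt{\det\langle H\rangle_I}\ge1$. We first show that, summing over dyadic intervals of length $1/y$,
$$\sum_I(d_I-1)\le5\kappa.\tag{15}$$

For $\Theta=\Theta(t,iy)$ write $\Theta\Theta^*=Q-iqJ$, with $Q\geq 0$ real symmetric and $q$ real. This matrix has rank one, so $\det Q=q^2$. The equation gives
$$Q'=2yqH^{-1},\qquad q'=y\operatorname{tr}(HQ).$$
In particular $q(t)=\pi yK_t(iy,iy)$. Comparing with the kernel of $PW_t$,
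$$c_2^{-1}\le\frac{2q(t)}{\sinh2yt}\le c_1^{-1}.$$

Put $P=Q/q$, so that $\det P=1$. Recall that $\operatorname{tr}(AB)\ge2\sqrt{\det A\det B}$ for positive $2\times 2$ matrices. Hence $g=\operatorname{tr}(HP)-2\ge0$, and $q'/q=y(2+g)$. Put $\beta_I=y\int_Ig$. Summing over all intervals except the first,
$$\sum\beta_I=\log\frac{q(1)}{q(1/y)}-2y+2\le\log\frac\kappa{1-e^{-4}}.\tag{16}$$

Let $I=[s,t]$ with $s>0$. For $u\in I$ we have $q(u)/q(t)\ge e^{-\beta_I}e^{-2y(t-u)}$. Integrating the equation for $Q$ gives
$$e^{\beta_I}P(t)\ge e^{-2}P(s)+2y\int_Ie^{-2y(t-u)}H(u)^{-1}du .$$
Multiply by $P(t)^{-1}$ and take traces. We have $\operatorname{tr}(P(t)^{-1}P(s))\ge2$ and $\operatorname{tr}(P(t)^{-1}H^{-1})=\operatorname{tr}(P(t)H)\ge2$. Therefore
$$2e^{\beta_I}\ge2+2e^{-2}\big(\operatorname{tr}(P(t)\langle H\rangle_I)-2\big)\ge2+4e^{-2}(d_I-1).$$
Since $\sum(e^{\beta_I}-1)\le e^{\sum\beta_I}-1$, (16) shows that these intervals contribute at most $4\kappa$ to (15). The first interval contributes at most $\sqrt\kappa-1$, by Theorem 1(c). This proves (15).

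Now put $B=\langle H\rangle_I^{-1/2}H\langle H\rangle_I^{-1/2}$ on $I$. Then $\langle B\rangle_I=\mathrm{Id}$ and $\det B=d_I^{-2}$, so $\operatorname{tr}B^{1/2}\ge2d_I^{-1/2}$. It follows that
$$\big\langle\|B^{1/2}-\mathrm{Id}\|_{HS}^2\big\rangle_I\le4(1-d_I^{-1/2})\le2(d_I-1),\qquad\big\langle\|B^{1/2}+\mathrm{Id}\|_{HS}^2\big\rangle_I\le8 .$$
By the Cauchy–Schwarz inequality,
$$\int_I\|H-\langle H\rangle_I\|\le4(d_I-1)^{1/2}\operatorname{tr}\Omega_0(I).\tag{17}$$

By (7) with $D=\kappa$, each half of an interval carries at least the fraction $1/(4\kappa)$ of $\operatorname{tr}\Omega_0$. So $\operatorname{tr}\Omega_0(I)\le(1-\frac1{4\kappa})^n\operatorname{tr}\Omega_0([0,1])$. Sum (17) over $I$, using Cauchy–Schwarz and (15). ∎

### 6.2. Analytic dependence

Let $T=T_{\mu,1}$. Let $\Pi_s$ be the $L^2(\mathbb R)$ projection onto $PW_s$, and let $T_s$ be the compression of $T$ to $PW_s$. By (12) with $\gamma=0$, we have $f(0)=(f,\psi_1)$ and $f^\flat=(f,\psi_2)$ in $L^2(\mathbb R)$, where
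$$\psi_1=\frac{\sin x}{\pi x},\qquad\psi_2=\frac1\pi\big(TR_0\varphi-R_0^*T\varphi\big).$$
Here $R_0^*$ is the adjoint in $PW_1$.

In $\mathcal B_s$, these two functionals are represented by $T_s^{-1}\Pi_s\psi_j$. By their definition they are also represented by $W_1(\pi^{-1/2}1_{[0,s]}e_j)$. Comparing Gram matrices gives
$$\int_0^sh_{jk}=\pi\,(T_s^{-1}\Pi_s\psi_j,\psi_k)_{L^2(\mathbb R)}.\tag{18}$$

Put $\eta=\|T_{\mu_1,1}-T_{\mu_0,1}\|$. If $\eta=0$, then (18) gives $H_{\mu_0}=H_{\mu_1}$. Otherwise put
$$T(\lambda)=T_{\mu_0,1}+\lambda\,(T_{\mu_1,1}-T_{\mu_0,1})/\eta.$$
Fix $\lambda_0\in[0,\eta]$, so that $c_1\le T(\lambda_0)\le c_2$, and consider the disc $|\lambda-\lambda_0|\le c_1/2$. All constants below depend only on $c_1$ and $c_2$.

*Complex $\lambda$.* On the disc, $\|T(\lambda)_s^{-1}\|\le2/c_1$. So the right side of (18), with $\psi_j(\lambda)$ in the first slot and $\psi_k(\bar\lambda)$ in the second, is analytic in $\lambda$ and bounded uniformly in $s$. Its dyadic difference quotients in $s$ define step functions $\mathbb E_nH(\lambda)$, analytic in $\lambda$. The differences $\mathcal D_n=\mathbb E_{n+1}H-\mathbb E_nH$ satisfy
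$$\|\mathcal D_n(\lambda)\|_{L^\infty}\le C2^n .$$

*Real $\lambda$.* On the real diameter of the disc, $c_1/2\le T(\lambda)\le c_2+c_1/2$. The form $(T(\lambda)f,f)$ is an integral of $|f|^2$ against a real linear combination of $\mu_0$ and $\mu_1$. So it makes $PW_1$ a de Branges space $\mathcal B(E)$, and $T(\lambda)$ is the Toeplitz operator of the positive measure $|E|^{-2}dx$. Lemma 6 and (18) then give $\|\mathcal D_n(\lambda)\|_{L^1}\le C\theta_0^n$ with $\theta_0<1$. Interpolating with the $L^\infty$ bound, we obtain $p>1$ and $\theta<1$ such that
$$\|\mathcal D_n(\lambda)\|_{L^p}\le C\theta^n .$$

*Combining the bounds.* Let $F$ be an analytic function on the unit disc with values in a Banach space. Suppose $\|F\|\le A$ on the disc and $\|F\|\le A'$ on $(-1,1)$. Its Taylor polynomial of degree $d\ge1$ is bounded by $A'+2^{-d}A$ on $[-\frac12,\frac12]$. Bernstein's inequality for polynomials, applied after composing with linear functionals, gives
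$$\|F'(0)\|\le2d\,(A'+2^{-d}A).$$
Taking $d=2n+1$, we conclude that
$$\|\partial_\lambda\mathcal D_n(\lambda_0)\|_{L^p}\le C(n+1)(\theta^n+2^{-n}).$$
Cauchy's estimate also gives $\|\partial_\lambda\mathbb E_0H(\lambda_0)\|\le C$. Integrate over $\lambda_0\in[0,\eta]$ and sum the series $H=\mathbb E_0H+\sum_n\mathcal D_n$. The result is $\|H_{\mu_1}-H_{\mu_0}\|_{L^p}\le C\eta$. ∎

## 7. Proof of Theorem 4

**Lemma 7.** *Suppose that $\mathcal B_t$ lies isometrically in $L^2(\mu)$ and $\mathcal E_t\asymp1$. Then there are $c,\delta>0$ such that $|K_t(u,x)|\ge c$ for real $u,x$ with $|u-x|\le\delta$. Moreover, $\mu$ is sampling for $PW_s$ whenever $0<s<\tau(t)$.*

*Proof.* The functions $K_t(\cdot,x)$ have type at most $\tau(t)$. They are uniformly bounded on $\mathbb R$, and their values at $x$ are uniformly bounded below. Bernstein's inequality gives the first claim.

Since $\|K_t(\cdot,x)\|_\mu^2=K_t(x,x)\le C$, it follows that $\sup_x\mu([x-\delta,x+\delta])<\infty$. By (9), this gives the upper sampling bound.

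Let $f\in PW_s$ and $\varepsilon=\tau(t)-s$. By (F2), the function $g_x(z)=f(z)\frac{\sin\varepsilon(z-x)}{\varepsilon(z-x)}$ belongs to $\mathcal B_t$. Hence
$$|f(x)|^2=|g_x(x)|^2\le C\int|f(u)|^2\Big(\frac{\sin\varepsilon(u-x)}{\varepsilon(u-x)}\Big)^2d\mu(u).$$
Integrating in $x$ gives the lower sampling bound. ∎

**Proof of (ii).** Equivalent norms have comparable kernels on the diagonal, which proves necessity.

Conversely, Lemma 7 shows that the spectral measure is sampling for every $PW_s$. The first paragraph of the proof of Theorem 2(i), with $w=1$, gives $PW_s=\mathcal B_{\xi(s)}$. Since $\det H=1$, we have $\xi(s)=s$.

**Proof of (i).** The Gram kernel of the functions $\Theta(\cdot,z)$ is $\pi K_\ell$. Two reproducing kernel spaces coincide with equivalent norms exactly when their kernels dominate each other, up to constants, as positive definite kernels. So the transformation operator is an isomorphism if and only if

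- the functions $\Theta(\cdot,z)$ span $L^2(H)$, and
- $\mathcal B_\ell=PW_a$ with equivalent norms.

The first property excludes indivisible intervals, so it implies compatibility at both ends. The second implies $\tau(\ell)=a$ and $\mathcal E_\ell\asymp1$. If $H$ is compatible at $0$, the second also implies the first, by Theorem 1(a) with the measure $|E_\ell|^{-2}dx$ and (F1).

Assume therefore that $H$ is compatible at both ends, $\tau(\ell)=a$ and $\mathcal E_\ell\asymp1$. It remains to prove that $\mathcal B_\ell=PW_a$ if and only if $\mathcal E^*\in A_2$.

Put $F=\Theta^-(\ell,\cdot)$, and let $\Lambda$, $m$, $\mu$ be as in (F6). The masses of $\mu$ are comparable to $1$. We have $K_\ell(\lambda,\lambda')=0$ for distinct $\lambda,\lambda'\in\Lambda$, so $\Lambda$ is separated by Lemma 7. By the same lemma, $\mu$ is sampling for $PW_{a/2}$. Testing on translates of $\sin(az/2)/z$ shows that $\operatorname{dist}(x,\Lambda)$ is bounded.

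The solution with terminal value $e_1$ is $Y=-F(x)(\Phi-m\Theta)$. The second identity in (5) extends to real $x\notin\Lambda$ and gives
$$\mathcal E^*(x)=F(x)^2m'(x)=F(x)^2\sum_{\lambda\in\Lambda}\frac1{\mathcal E_\ell(\lambda)(\lambda-x)^2}\asymp\frac{F(x)^2}{\operatorname{dist}(x,\Lambda)^2}.\tag{19}$$

The function $F$ is real, of Cartwright class and of type $a$, and $F(0)=0$. So it is a constant multiple of the generating function $z\lim_{R\to\infty}\prod_{0<|\lambda|<R}(1-z/\lambda)$ of $\Lambda$.

We use Pavlov's theorem in the form given by Lyubarskii and Seip [LS]. For a separated real sequence $\Lambda$ whose generating function $F$ has type $a$, the restriction $PW_a\to\ell^2(\Lambda)$ is an isomorphism if and only if $F^2/\operatorname{dist}(\cdot,\Lambda)^2\in A_2(\mathbb R)$. By (19), $\mathcal E^*\in A_2$ if and only if the restriction $PW_a\to L^2(\mu)$ is an isomorphism.

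If $\mathcal B_\ell=PW_a$, this restriction is an isomorphism by (F6). Conversely, suppose it is an isomorphism. Then $\mathcal B_\ell$, and $PW_a$ with the $L^2(\mu)$ norm, are regular de Branges spaces that restrict unitarily onto $L^2(\mu)$. By (F4) one contains the other, so they coincide. ∎
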